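\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\f}{\mathfrak f}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\XX}{\mathcal X}
\newcommand{\sOB}{\widetilde O_B}
\newcommand{\desc}{\textsc{descartes}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Sharp Beyond Worst-Case Bounds for the Descartes Solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erg\"ur, Tonelli-Cueto and Tsigaridas bounded the expected cost of the \desc\ solver on a random integer polynomial of degree $d$, bitsize $\tau$ and uniformity $u$, assuming $\tau=\Omega(\log d+u)$. We determine the optimal form of their bound and extend it to all bitsizes. For uniformly distributed coefficients and every $\tau\ge0$, the solver takes $\Theta(\log d)$ steps on average, and its expected bit complexity is $d^2+d\tau$ up to logarithmic factors. In their general model it takes $O(L^2\log(1+d/L))$ steps, where $L=u+\ln d$, and $\sOB(d\tau(1+u)^2+d^2(1+u)^3)$ bit operations. We give matching lower bounds. The same upper bounds hold when an arbitrary polynomial is perturbed by one random bit per coefficient. With larger powers of $1+u$, they hold for all independent nondegenerate coefficients.
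\end{abstract}

\section{Introduction}

The \desc\ solver isolates the real roots of an integer polynomial by bisection, guided by the rule of signs. It is much faster in practice than its worst-case bound suggests. Erg\"ur, Tonelli-Cueto and Tsigaridas \cite{ETT22} explained this through an average and smoothed analysis for integer coefficients. Their analysis leaves two questions. What is the true size of the subdivision tree? And what happens when the coefficients are small compared with the degree, for instance when they are random signs? We answer both. See \S\ref{ss:warm} for the uniform model and \S\ref{ss:full} for the general statements.

\subsection{Synopsis of earlier work}

The solver goes back to Collins and Akritas \cite{CA}. For degree $d$ and bitsize $\tau$, its worst-case tree size is $O(d(\tau+\log d))$ and its worst-case cost is $\sOB(d^4\tau^2)$ \cite{ESY}. Numerical methods have better guarantees. Pan's algorithm \cite{Pan} costs $\sOB(d^2\tau)$, and that of Moroz \cite{Moroz} is quasi-linear on well-conditioned inputs. Our subject is the classical solver in exact arithmetic.

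Expected bounds for bisection with continuous coefficients appear in \cite{EGT}. For integer coefficients, \cite[Theorem 1.11]{ETT22} gives the expected cost
\begin{equation}\label{eq:old}
\sOB\big(d\tau(1+u)^3+d^2(1+u)^4\big)\qquad\text{provided that }\tau=\Omega(\log d+u),
\end{equation}
with $\widetilde O((1+u)^3)$ expected steps. The parameter $u$ is recalled below. The extended version \cite{ETT25} needs fewer random coefficients and treats further solvers, but has the same bound and hypothesis for \desc. To our knowledge, \eqref{eq:old} is the best previous result.

Small coefficients have been studied in probability. Do, Nguyen and Vu \cite{DNV} bound the probability of nearly double real roots for coefficients uniform on $\{\pm1,\dots,\pm N\}$, with $N$ fixed. Double roots are treated in \cite{PSZ,FS}, and the limit law of the root separation in \cite{MY}. These results concern one fixed coefficient law. We need estimates that are uniform in the laws and allow an adversarial centre.

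\subsection{Warm-up: the uniform model}\label{ss:warm}

The \emph{uniform random bit polynomial} has independent coefficients, uniform on $[-2^\tau,2^\tau]\cap\mathbb Z$. Let $T(f)$ be the number of steps of \desc\ on $(-1,1)$, that is, the number of nodes of its tree.

\begin{theo}\label{th:unif}
Let $\f$ be the uniform random bit polynomial of degree $d\ge3$ and any bitsize $\tau\ge0$. Then $\EE\,T(\f)=\Theta(\log d)$, with absolute constants. The expected bit complexity of \desc\ is $\sOB(d^2+d\tau)$ and $\Omega(d^2+d\tau)$.
\end{theo}

The upper bound on the bit complexity is stated in \cite[Theorem 1.1]{ETT22}, but the proof there requires $\tau=\Omega(\log d)$.

\subsection{The main results in full detail}\label{ss:full}

We use the model of \cite{ETT22}. A \emph{random bit polynomial} $\f=\sum_{i=0}^d\cc_iX^i$ has independent, bounded, integer coefficients. Its \emph{bitsize} $\tau\ge0$ is the least integer such that $|\cc_i|\le2^\tau$ for all $i$. Its \emph{weight} and \emph{uniformity} are
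\[
w=\max\{\PP(\cc_i=k): i\in\{0,1,d-1,d\},\ k\in\mathbb Z\},\qquad u=\ln\big(w(1+2^{\tau+1})\big)\ge0 .
\]
We put
\[
L=u+\ln d,\qquad W=L\ln(1+d/L).
\]

\begin{defi}
Fix a constant $p\in(0,1)$. We call $\f$ \emph{nondegenerate} if $\PP(\cc_i=k)\le1-p$ for all $i$ and $k$. We call $\f$ \emph{smoothed} if there is an integer $\sigma\ge1$ such that
\[
\sum\nolimits_k\min\{\PP(\cc_i=k),\PP(\cc_i=k+\sigma)\}\ge p\qquad\text{for all }i.
\]
\end{defi}

The uniform polynomial and the polynomial with random $\pm1$ coefficients are smoothed, with $p=1/2$. So is $f+\sigma\mathfrak g$, for any fixed integer polynomial $f$ and uniform $\mathfrak g$.

\begin{theo}\label{th:main}
Let $\f$ be a random bit polynomial of degree $d\ge3$.
\begin{enumerate}
\item If $w\le d^{-3}$, or if $\f$ is smoothed, then $\EE\,T(\f)=O(LW)$, and the expected bit complexity of \desc\ is
\[
\sOB\big(d\tau(1+u)^2+d^2(1+u)^3\big).
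\]
\item If $\f$ is nondegenerate, then $\EE\,T(\f)=O(L^C)$, and the expected bit complexity is $\sOB((d\tau+d^2)(1+u)^C)$, where $C$ is an absolute constant.
\end{enumerate}
\end{theo}

The proof of \eqref{eq:old} uses $\tau\ge10\ln(ed)+2u$ \cite[Corollary 3.4]{ETT22}, which implies $w\le d^{-3}$. So part 1 gains a factor $1+u$ under a weaker hypothesis. Neither the smoothed case nor part 2 restricts $\tau$. The next theorem shows that part 1 is optimal.

\begin{theo}\label{th:lower}
Let $d$ be large enough, $u\ge0$ and $2^\tau\ge d^3e^u$. There is a smoothed random bit polynomial (with $p=1/2$) of bitsize at most $\tau$, uniformity at most $u$ and weight at most $d^{-3}$, such that $T(\f)=\Omega(LW)$ always holds and the expected bit complexity of \desc\ is $\Omega(LW(d\tau+d^2L))$.
\end{theo}

Thus the number of steps in part 1 is sharp up to a constant for every $u$. The bit complexity is sharp up to logarithmic factors for $u\le d$.

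\begin{exam}[One random bit per coefficient]
Take any polynomial of bitsize $\tau\ge1$, and replace the last bit of each coefficient by a fair bit. The expected cost of \desc\ becomes $\sOB(d^2\tau^3)$, against $\sOB(d^4\tau^2)$ in the worst case.
\end{exam}

\begin{exam}[Some hypothesis is needed]
Let $\tau\ge5$. Let $\cc_0,\cc_1,\cc_2,\cc_{d-1},\cc_d$ be uniform and the other coefficients zero, so that $u=0$. With probability $w^5$ we get $X^d-2(3X-1)^2$. For large $d$, this has a root on each side of $1/3$ within distance $2^{-d/2}$. Hence $\EE\,T(\f)=\Omega(w^5d)$, and $w\le d^{-3}$ cannot be relaxed to $w\le d^{-1/6}$.
\end{exam}

\begin{remark}
We have not optimized the threshold $d^{-3}$. The exponent $C$ in part 2 is very large, and we do not know whether the exponents of part 1 hold for all nondegenerate polynomials.
\end{remark}

\subsection{Overview of the ideas}

As in \cite{ETT22}, a condition number controls the depth of the tree, and Jensen's formula on discs of the kind used in \cite{Moroz} controls its width. We gain a factor $1+u$ by charging each subdivision to a nearby root, which avoids Obreshkoff areas.

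The main difficulty is the condition number when each coefficient carries little randomness. We split the randomness into layers of rapidly decreasing size, each almost constant on a small disc. As the layers are revealed, the number of critical points with small critical value decays geometrically in expectation (Proposition~\ref{pr:cascade}). This is the main new tool. Michelen and Yakir \cite{MY} also reveal part of a random series and examine its critical points, to exclude double zeros almost surely.

Away from $\pm1$ the layers come from a lacunary set of monomials, as in the small ball estimates of \cite{DNV}. Near $\pm1$ they come from blocks that vanish to high order there. We use Thue--Morse blocks for smoothed polynomials. In general we use a pigeonhole argument in the spirit of \cite{BP}, and a height argument of the kind used in \cite{BV}. Extracting fair bits from a random variable is a standard device \cite{AGKW,FS}.

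\paragraph{Organization.} Section~\ref{s:cond} estimates condition numbers and Section~\ref{s:roots} counts roots. Section~\ref{s:desc} applies both to the solver and proves the lower bounds.

\paragraph{Notation.} We write $H=2^\tau$ and $\lambda=\tau+\ln d$. The definitions give
\begin{equation}\label{eq:par}
L=O(\lambda),\qquad \lambda=O(L+\ln(1/w)),\qquad W=\Omega(\ln d).
\end{equation}
Implied constants may depend on $p$, and on nothing else. The symbol $\sOB$ hides powers of $\log d$ and $\log(2+\tau)$, and $\lg=\log_2$. The open disc with centre $x$ and radius $\rho$ is $\DD(x,\rho)$. An interval $J$ has length $|J|$ and midpoint $x_J$, and $\DD_J=\DD(x_J,|J|)$. An \emph{atom} of a random variable is the probability of a single value.

Our hypotheses are invariant under $\f(X)\mapsto\f(-X)$ and $\f(X)\mapsto X^d\f(1/X)$. So it suffices to analyze $(0,1)$, and the upper bounds cover the isolation of all real roots.

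\section{Condition numbers and randomness}\label{s:cond}

\subsection{Condition numbers and regular polynomials}

Put $\gamma(f,z)=\max\{|f(z)|,|f'(z)|\}$. Up to a factor $d$, the quotient $\|f\|_1/\gamma(f,z)$ is the local condition number of \cite{ETT22}. A double root at $0$ or $1$ makes it infinite. Such roots are too likely to be ignored, but they do not slow the solver down. The next definition allows them.

Fix a nonempty set $\XX\subset[\frac14,1-\frac1{4d}]$ of at most $d$ test points.

\begin{defi}
A polynomial $f\ne0$ is \emph{$(\Lambda,\kappa)$-regular} if there is $\delta>0$ such that:
\begin{enumerate}
\item[(R1)] $f$ has no root other than $0$ and $1$ within distance $3\delta$ of $\{0,1\}$;
\item[(R2)] $\gamma(f,x)\ge He^{-\Lambda}x^\kappa$ for $x\in[\delta,1-\delta]$;
\item[(R3)] $|f(x)|\ge He^{-\Lambda}$ for $x\in\XX$.
\end{enumerate}
We say that $f$ is \emph{$\alpha$-good on $\DD(x,\rho)$} if $|f(x)|\ge\alpha$ and $\gamma(f,z)\ge\alpha$ for all $z\in\DD(x,\rho)$.
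\end{defi}

We use a classical fact. Let $F$ be a nonconstant polynomial and $U$ a component of $\{|F|<\alpha\}$. Then $U$ is simply connected and $F:U\to\DD(0,\alpha)$ is proper, of some degree $k\ge1$. By the Riemann--Hurwitz formula, counting multiplicities,
\begin{equation}\label{eq:RH}
U\text{ contains $k$ roots and $k-1$ critical points of }F.
\end{equation}

\subsection{Probabilistic bounds for condition numbers}

\begin{theo}\label{th:one}
For $\Lambda\le\ln H$, a random bit polynomial is $(\Lambda,0)$-regular with probability at least $1-17de^{u-\Lambda}$.
\end{theo}

\begin{theo}\label{th:reg}
There are absolute constants $c,C>0$ such that, with probability $1-O(d^{-2})$:
\begin{enumerate}
\item a smoothed $\f$ with $\tau\le d^2$ is $(O(\lambda),O(\ln d))$-regular;
\item a nondegenerate $\f$ with $\lambda\le d^c$ is $(\lambda^C,0)$-regular.
\end{enumerate}
\end{theo}

Theorem~\ref{th:reg} rests on the following proposition, which we prove at the end of the section.

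\begin{prop}\label{pr:cascade}
Let $0<\rho\le1/2$, let $B,m\ge1$ be integers, and let $a_1,\dots,a_{2m}$ be nonzero numbers with $|a_{j+1}|\le|a_j|/(100B)$. Let $\f=g+\xi_1+\dots+\xi_{2m}$ be a sum of polynomials of degree at most $d$, with $g$ fixed. Suppose that $(\xi_j,s_j)$ are independent random pairs with finitely many values, that $s_j\in\{0,\dots,B\}$ has atoms at most $\omega$, and that
\[
|\xi_j(z)-s_ja_j|\le|a_j|/20\qquad\text{for }|z-x|\le2\rho .
\]
Then $\f$ is $(|a_{2m}|/20)$-good on $\DD(x,\rho)$ with probability at least $1-28d^2\omega^m$.
\end{prop}

A \emph{coin decomposition} of $\f$ is a representation in law $\cc_i=b_i+\sigma_i\eta_i$, where the integer pairs $(b_i,\sigma_i)$ and the fair bits $\eta_i\in\{0,1\}$ are all independent.

A nondegenerate $\f$ has one with $\PP(1\le|\sigma_i|\le2H)\ge p$: let $b_i$ and $b_i+\sigma_i$ be independent copies of $\cc_i$. A smoothed $\f$ has one with $\PP(\sigma_i=\sigma)\ge p$. Indeed, if $q_k=\min\{\PP(\cc_i=k),\PP(\cc_i=k+\sigma)\}$, then the law of $\cc_i$ dominates $\sum_kq_k(\delta_k+\delta_{k+\sigma})/2$, where $\delta_k$ is the point mass at $k$.

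In the next three lemmas, $d$ is large in terms of $p$.

\begin{lem}\label{le:bulk}
Suppose that $\f$ has a coin decomposition with $\PP(\sigma\le|\sigma_i|\le R\sigma)\ge p$ for all $i$, where $\sigma\ge1$ and $0\le\ln R\le d^{1/4}$. Let $0<x\le1-d^{-1/2}$. With probability $1-O(d^{-6})$, $\f$ is $\sigma(x/2R)^{O(\ln d)}$-good on $\DD(x,x/d^2)$.
\end{lem}

\begin{lem}\label{le:smooth}
Let $\f$ be smoothed and $x=1-y$ with $0<y\le d^{-1/2}$. With probability $1-O(d^{-6})$, $\f$ is $y^{257}$-good on $\DD(x,y/d^2)$.
\end{lem}

\begin{lem}\label{le:nondeg}
There are absolute constants $c,C>0$ as follows. Let $\f$ be nondegenerate, $\lambda\le d^c$ and $I=[1-d^{-1/2},1-e^{-\lambda^3}]$. With probability $1-O(d^{-2})$, we have $\gamma(\f,x)\ge e^{-\lambda^C}$ on $I$ and $|\f(x)|\ge e^{-\lambda^C}$ on $\XX\cap I$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Put $t=He^{-\Lambda}\ge1$ and condition on $\cc_1,\dots,\cc_d$. Consider the test points and, if $\f$ is nonconstant, its critical points. These at most $2d$ points do not depend on $\cc_0$. At each of them, at most $17t$ values of $\cc_0$ give $|\f|<8t$. So $|\f|\ge8t$ at all of them, except with probability $34dtw\le17de^{u-\Lambda}$.

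Assume this holds, and let $x\in[0,1]$ satisfy $|\f(x)|<t$. By \eqref{eq:RH}, $\f$ maps the component of $\{|\f|<8t\}$ containing $x$ conformally onto $\DD(0,8t)$. Apply Koebe's quarter theorem to the inverse on $\DD(\f(x),4t)$. It shows that the component contains $\DD(x,t/|\f'(x)|)$. The component misses $\XX$, so $|\f'(x)|\ge t$. This gives (R2) and (R3), and (R1) holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
We may assume that $d$ is large. By Cauchy's bound, the nonzero roots of $\f\ne0$ have modulus greater than $1/(H+1)$. Write $\f(1+Y)=\sum t_iY^i$. The $t_i$ are integers with $|t_i|\le H(d+1)^{i+1}$. If $t_k$ is the first nonzero one, it follows that there is no root with
\begin{equation}\label{eq:free}
0<|z-1|\le\big(2H(d+1)^{k+2}\big)^{-1}.
\end{equation}

(1) Lemma~\ref{le:smooth} with $y$ small enough shows that $\f\neq0$ and $k\le257$, except with probability $O(d^{-6})$. So (R1) holds with $\delta=e^{-O(\lambda)}$. Cover $[\delta,1-\delta]$ by $O(d^2\lambda)=O(d^4)$ of the discs in Lemma~\ref{le:bulk} (with $R=1$) and Lemma~\ref{le:smooth}. Add the discs centred at the test points. A union bound gives (R2) and (R3).

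(2) If $(X-1)^j$ divides $\f$, then $\cc_0,\dots,\cc_{j-1}$ are determined by the other coefficients. This has probability at most $(1-p)^j$. So $\f\ne0$ and $k=O(\ln d)$ with probability $1-O(d^{-2})$, and \eqref{eq:free} gives (R1) with $\delta=e^{-\lambda^3}$. On $[\delta,1-d^{-1/2}]$ apply Lemma~\ref{le:bulk}, with $\sigma=1$ and $R=2H$, to $O(d^2\lambda^3)$ covering discs and to the test points. On the rest apply Lemma~\ref{le:nondeg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:bulk}]
Let $m=\lceil8\lg d\rceil$ and $n=\lceil8m/p\rceil$. Let $q$ be the least integer with $x^q\le1/(100R)$. Then $x^q>x/(100R)$ and $q=O(d^{3/4})$, so $nq\le d$. By Chernoff's bound, except with probability $e^{-m}$, there are indices $k_1<\dots<k_{2m}$ among $q,2q,\dots,nq$ with $\sigma\le|\sigma_{k_j}|\le R\sigma$.

Condition on everything except the bits $\eta_{k_j}$, and put
\[
\xi_j=\eta_{k_j}\sigma_{k_j}X^{k_j},\qquad s_j=\eta_{k_j},\qquad a_j=\sigma_{k_j}x^{k_j}.
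\]
We have $|a_{j+1}/a_j|\le1/100$. Also $(z/x)^k=1+O(1/d)$ for $k\le d$ and $|z-x|\le2x/d^2$. So Proposition~\ref{pr:cascade} applies with $B=1$ and $\omega=1/2$. Finally, $|a_{2m}|\ge\sigma(x/100R)^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:smooth}]
Let $m=128$ and $B=\lfloor d^{1/8}\rfloor$. For $1\le j\le2m$ write
\[
P_j=\prod_{i<j}\big(1-X^{2^i}\big)=\sum_{k<2^j}(-1)^{t_k}X^k,\qquad t_k\in\{0,1\}.
\]
For each level $j$ choose $B$ blocks of $2^j$ consecutive indices, all disjoint and among the first $O(B)$ indices. Call a block of level $j$ starting at $b$ \emph{active} if all its $\sigma_i$ equal $\sigma$ and its bits spell $(t_k)$ or $(1-t_k)$. Put $\theta_b=0$ or $1$ accordingly. Changing $\theta_b$ from $0$ to $1$ adds $\sigma X^bP_j$ to $\f$.

The blocks are active independently, with probability bounded below. So each level has $\Omega(B)$ active blocks, except with probability $e^{-\Omega(B)}$. Condition on everything except the $\theta_b$ of the active blocks, which remain independent fair bits. Summing over the active blocks of level $j$, put
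\[
\xi_j=\sigma P_j\sum\nolimits_b\theta_bX^b,\qquad s_j=\sum\nolimits_b\theta_b,\qquad a_j=\sigma P_j(x).
\]
The atoms of $s_j$ are $O(d^{-1/16})$. For $|z-x|\le2y/d^2$ we have $z^bP_j(z)/P_j(x)=1+O(d^{-2}+By)$, so $|\xi_j(z)-s_ja_j|=O(d^{-1/4})|a_j|$. Moreover $a_{j+1}/a_j=1-x^{2^j}=O(d^{-1/2})$ and $a_{2m}\ge y^{256}$. Now apply Proposition~\ref{pr:cascade}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:nondeg}]
Let $m=128$ and $B=\lfloor d^{1/8}\rfloor$. Define
\[
n_1=\lceil\lambda\rceil,\qquad \ell_j=n_j^{14},\qquad n_{j+1}=\ell_j^4,
\]
and take $c$ so small that $\ell_{2m}^3\le d^{1/100}$. For each level $j\le2m$ choose $\lfloor d^{1/3}\rfloor$ blocks of $\ell_j$ consecutive indices, all disjoint and below $\sqrt d/2$.

\emph{One block.} Take a block of level $j$ starting at $b$, and write $n=n_j$, $\ell=\ell_j$ and $\xi=\sum_{k<\ell}\cc_{b+k}X^k$. Let $\xi',\xi''$ be conditionally independent copies of $\xi$, given its class modulo $(X-1)^n$. Put $Q_b=\xi''-\xi'$. Then $(X-1)^n$ divides $Q_b$, and $\xi$ has the law of $\xi'+\theta_bQ_b$, with $\theta_b$ an independent fair bit. We claim that
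\begin{equation}\label{eq:avoid}
\PP(Q_b(\zeta)=0)\le e^{-n^2}\qquad\text{for every }\zeta\in\mathbb C\text{ with }0<|\zeta-1|\le2d^{-1/2}.
\end{equation}

A class is given by $n$ Taylor coefficients at $1$, which are integers of modulus at most $H\ell^n$. So there are at most $e^{n^3}$ classes. Each contributes to the probability in \eqref{eq:avoid} at most the largest atom of $\xi(\zeta)$. It therefore suffices to bound this atom by $(1-p)^{n^4}$. For that, we find $n^4$ coefficients that are determined by $\xi(\zeta)$ and the other coefficients.

If $\zeta$ is transcendental or has degree at least $n^4$, take the first $n^4$ coefficients. Otherwise $\zeta$ is not a root of unity: its order would be at least $2\sqrt d$, and its degree at least $d^{1/4}$. By Dobrowolski's theorem \cite{Dob}, a nonzero algebraic number of degree $D$ that is not a root of unity has logarithmic Weil height $\hgt=\Omega(D^{-2})$. With $q=n^{10}$ we get
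\[
\hgt(\zeta^q)=q\hgt(\zeta)=\Omega(n^2),\qquad\text{so}\qquad\hgt(\zeta^q)>\ln(2Hn^4).
\]
A root of a nonzero $P\in\mathbb Z[X]$ has height at most $\ln\|P\|_1$. Hence the coefficients of $1,X^q,\dots,X^{(n^4-1)q}$ are determined. This proves \eqref{eq:avoid}.

\emph{All blocks.} Perform this construction independently in each block. By \eqref{eq:avoid} and a union bound, with probability $1-O(d^{-2})$ all $Q_b$ are nonzero and no two have a common root in $0<|\zeta-1|\le2d^{-1/2}$. Assume this, and condition on everything except the $\theta_b$.

Let $Z$ be the set of all roots of all $Q_b$, so that $1\in Z$ and $\#Z\le d$. Put
\[
\delta_j=e^{-\ell_j^2},\qquad\rho(x)=d^{-2}\max\{\operatorname{dist}(x,Z),\delta_{2m}\}.
\]
The function $\rho$ is $d^{-2}$-Lipschitz and $\int_Idx/\rho(x)=O(d^4)$. So $O(d^4)$ discs $\DD(x,\rho(x))$ with $x\in I$ cover $I$, and we include those centred at the test points in $I$. It suffices to show that $\f$ is $e^{-\lambda^C}$-good on one such disc with probability $1-O(d^{-6})$.

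\emph{One disc.} Fix $x=1-y\in I$ and a level $j$. By Mahler's bound \cite{Mah}, distinct roots of a nonzero integer polynomial $P$ of degree at most $D$ are at distance at least $(D\|P\|_1)^{-O(D)}$. Apply this to the product of two $Q_b$ of level $j$. The distance is then at least $e^{-O(\ell_j\lambda)}>2\delta_j$. Since $y>\delta_j$, at most one $Q_b$ of level $j$ has a root within $\delta_j$ of $x$. Discard it. For the others, $v_b=x^bQ_b(x)$ satisfies
\[
\tfrac12e^{-\ell_j^3}\le|v_b|\le4H\ell_j(\ell_jy)^{n_j}\le e^{-n_j}.
\]
The lower bound comes from the factorization of $Q_b$ and $x^b\ge1/2$. The upper bound comes from its Taylor expansion at $1$.

Sort the $v_b$ by their sign and by $\lfloor100B\ln|v_b|\rfloor$. There are $O(Bd^{1/100})$ classes, so one class contains $B$ blocks. Summing over these $B$ blocks, put $\xi_j=\sum\theta_bX^bQ_b$ and $s_j=\sum\theta_b$, and let $a_j$ be one of their $v_b$. Condition on the $\theta_b$ not used at any level.

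All roots of these $X^bQ_b$ are at distance at least $d^2\rho(x)$ from $x$. Hence $z^bQ_b(z)=v_b(1+O(1/d))$ for $|z-x|\le2\rho(x)$. Together with $|v_b/a_j-1|\le1/(90B)$, this gives $|\xi_j-s_ja_j|\le|a_j|/20$ there. Also $|a_{j+1}/a_j|\le2e^{\ell_j^3-\ell_j^4}\le1/(100B)$. Proposition~\ref{pr:cascade} with $\omega=O(d^{-1/16})$ concludes the proof, because $\ell_{2m}$ is at most a fixed power of $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cascade}]
Put $F_j=g+\xi_1+\dots+\xi_j$, $D=\DD(x,\rho)$ and $D'=\DD(x,2\rho)$.

\emph{Values at a point.} Fix $z\in\overline{D'}$ and suppose that $|F_j(z)|\le|a_j|/3$. Then $|F_{j-1}(z)+s_ja_j|<|a_j|/2$. Given the earlier layers, this allows at most one value of $s_j$. For $j\ge2$ it also implies $|F_{j-1}(z)|\le|a_{j-1}|/3$. By induction,
\begin{equation}\label{eq:point}
\PP\big(|F_j(z)|\le|a_j|/3\big)\le\omega^j.
\end{equation}

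\emph{The first $m$ layers.} Let $U_j$ be the union of the components of $\{|F_j|<|a_j|/10\}$ that meet $D$. Suppose that $U_m\not\subset D'$. Then $U_m$ contains a path $E$ from $D$ to $\partial D'$. Eremenko's form of Markov's inequality \cite{Ere} states that
\[
\operatorname{diam}(E)\max\nolimits_E|P'|\le4d^2\max\nolimits_E|P|
\]
for every continuum $E$ and every polynomial $P$ of degree at most $d$. Iterating it and summing the Taylor series, we get $|F_m|\le e|a_m|/10<|a_m|/3$ within distance $\rho/(4d^2)$ of $E$. This neighbourhood contains one of $26d^2$ fixed, equally spaced points of $\partial D'$. By \eqref{eq:point},
\[
\PP(U_m\not\subset D')\le26d^2\omega^m.
\]

\emph{The last $m$ layers.} Condition on the first $j$ layers, where $m\le j<2m$, and assume $U_j\subset D'$. Let $\nu_j\le d$ be the number of critical points of $F_j$ in $U_j$, with multiplicity. (If $F_j$ is constant, then $U_j$ is empty.) Write $a=a_{j+1}$. For $s\in\{0,\dots,B\}$, let $V_s$ be the union of the components of $\{|F_j+sa|<|a|/2\}$ that meet $D$. The sets $V_s$ are pairwise disjoint. They lie in $U_j$, because $(B+\frac12)|a|<|a_j|/10$. So if $V_s$ contains $\nu_{j,s}$ critical points of $F_j$, then $\sum_s\nu_{j,s}\le\nu_j$.

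Let $s=s_{j+1}$. On $\overline{V_s}$ and on $D$ we have $|F_{j+1}-(F_j+sa)|\le|a|/20$. Hence $U_{j+1}\cap D\subset V_s$, and $|F_{j+1}|>|a|/10$ on $\partial V_s$. It follows that $U_{j+1}\subset V_s\subset D'$.

Let $V$ be a component of $V_s$, containing $k$ roots of $F_j+sa$. By \eqref{eq:RH} it contains $k-1$ critical points of $F_j$. By Rouch\'e's theorem it contains $k$ roots of $F_{j+1}$. By \eqref{eq:RH} again, the components of $U_{j+1}$ inside $V$ contain at most $k-1$ critical points of $F_{j+1}$ in total. Thus $\nu_{j+1}\le\nu_{j,s_{j+1}}$, and the conditional expectation of $\nu_{j+1}$ is at most $\omega\nu_j$. Therefore
\[
\PP(U_m\subset D',\ \nu_{2m}\ge1)\le d\omega^m.
\]

\emph{Conclusion.} Put $\alpha=|a_{2m}|/20$. Except with probability $28d^2\omega^m$, we have $U_{2m}\subset D'$, $\nu_{2m}=0$ and, by \eqref{eq:point}, $|\f(x)|\ge\alpha$. Let $z\in D$ satisfy $|\f(z)|<\alpha$. Then $\f$ has an inverse branch $\DD(0,2\alpha)\to D'$ sending $\f(z)$ to $z$. Cauchy's estimate gives $1/|\f'(z)|\le2\rho/\alpha\le1/\alpha$.
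\end{proof}

\section{Number of roots near the real axis}\label{s:roots}

Given $N\ge0$, we partition $(0,1)$, up to endpoints, into the dyadic intervals
\[
K_j=(1-2^{-j},1-2^{-j-1})\quad(0\le j<N),\qquad K_N=(1-2^{-N},1).
\]
If $J\subset K_j$, then $\DD_J\subset\DD_{K_j}$. By Jensen's formula, the number of roots of $f$ in $\DD_{K_j}$ is at most
\begin{equation}\label{eq:jensen}
5\ln\big(M_j/|f(x_{K_j})|\big),\qquad M_j=\max\{|f(z)|:|z-x_{K_j}|\le\tfrac54|K_j|\}.
\end{equation}
The disc defining $M_j$ lies in $|z|\le1-|K_j|/4$ if $j<N$, and in $|z|\le1+2^{-N}$ if $j=N$.

\subsection{Deterministic bound}

From now on, regularity refers to the test points $x_{K_0},\dots,x_{K_N}$, where $N\ge0$ is the least integer with $2^N\ge d/L$.

\begin{theo}\label{th:count}
Let $f$ have degree at most $d$ and coefficients bounded by $H$. If $f$ satisfies (R3) with $\Lambda\ge L$, then it has $O(\Lambda W/L)$ roots in $\bigcup_j\DD_{K_j}$.
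\end{theo}

\begin{proof}
We have $M_j\le(d+1)He^L$. So \eqref{eq:jensen} gives $O(\Lambda(N+1))$ roots, and there are at most $d$. Finally, $\min\{d,L(N+1)\}=O(W)$.
\end{proof}

\subsection{Probabilistic bounds}

In this subsection $\f$ is uniform, with any $\tau\ge0$.

\begin{prop}\label{pr:two}
Take $N=\lceil\lg d\rceil$, and let $J\subset K_j$ have length $2^{-s}|K_j|$. The probability that $\DD_J$ contains two roots of $\f$ is $O(2^{-4s/3}+2^{-j/2})$.
\end{prop}

\begin{prop}\label{pr:real}
For large $d$, the expected number of distinct roots of $\f$ in $(0,1)$ is $\Omega(\ln d)$.
\end{prop}

Both proofs use a consequence of the Berry--Esseen theorem. For $v\in[-1,1]^{d+1}$ and $t\ge0$,
\begin{equation}\label{eq:BE}
\PP\Big(\Big|\sum v_k\cc_k\Big|\le t\Big)=O\Big(\frac{1+t/H}{\|v\|_2}\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:two}]
We may assume $s\ge2$. Let $M^2$ be the mean of $|\f|^2$ on the circle with centre $x_J$ and radius $|K_j|/2$. On this circle $\sum_{k\le d}|z|^{2k}=O(2^j)$, so $\EE M^2=O(H^22^j)$. If $\DD_J$ contains two roots, Jensen's formula gives $|\f(x_J)|\le4^{1-s}M$. Hence
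\[
M>2^{2s/3}H2^{j/2}\qquad\text{or}\qquad|\f(x_J)|\le4\cdot2^{-4s/3}H2^{j/2}.
\]
Apply Markov's inequality to the first event. Apply \eqref{eq:BE} to the second, using $\sum_{k\le d}x_J^{2k}=\Omega(2^j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:real}]
We count sign changes, following \cite{EO}, with constants independent of $\tau$. Let $R$ be a large fixed integer and let $i\ge1$ satisfy $R^{2i+2}\le d$. Put $x=1-R^{-2i}$ and $y=1-R^{-2i-2}$. Write $\f=\f_1+\f_2$, where $\f_1$ collects the terms of degree below $R^{2i+1}$.

The standard deviations of $\f_1(x)$ and $\f_2(y)$ are $\Omega(HR^i)$ and $\Omega(HR^{i+1})$. Those of $\f_2(x)$ and $\f_1(y)$ are at most $HR^ie^{-R}$ and $HR^{i+1/2}$. By independence and \eqref{eq:BE}, for large $R$ the event
\[
|\f_1(x)|>|\f_2(x)|\quad\text{and}\quad|\f_2(y)|>|\f_1(y)|
\]
has probability at least $1/2$. Replacing $\f_2$ by $-\f_2$ preserves the law and this event, and on the event it reverses the sign of $\f(x)\f(y)$. So $(x,y)$ contains a root with probability at least $1/4$. Now sum over $i$.
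\end{proof}

\section{The Descartes solver}\label{s:desc}

If the input $f$ has a multiple root, the solver first replaces it by its square-free part. It then starts from $(-1,1)$. At an interval $J=(a,b)$ it counts the sign variations $\var(f,J)$ in the coefficients of $(X+1)^{\deg f}f(\frac{aX+b}{X+1})$. It bisects $J$, and tests the midpoint, exactly when $\var(f,J)\ge2$. We write $\dep(f)$ for the depth of the tree. For constant $f$ the tree is a single node.

\subsection{Sign variations and the cost of a step}

We recall the standard facts that we need.

\begin{enumerate}
\item[(D1)] The number $\var(f,J)$ is at least the number of roots in $J$. So if a dyadic interval contains two distinct real roots, then it and all its ancestors are subdivided.
\item[(D2)] By the one- and two-circle theorems \cite{KM}, $\var(f,J)\le1$ if at most one root lies in the two discs circumscribing the equilateral triangles with base $J$. These discs lie in $\DD_J$. So if $J$ is subdivided, then $\DD_J$ contains two distinct roots of the input.
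\item[(D3)] A square-free integer polynomial of degree $n\geq 2$ and Mahler measure $M$ has a tree of size $O(n\ln(nM))$ \cite{ESY}. Passing to the square-free part does not increase $M$. Hence always $\dep(f)\le T(f)=O(d\lambda)$.
\item[(D4)] The square-free part has bitsize $O(d+\tau)$, and a Las Vegas modular gcd computes it in expected time $\sOB(d^2+d\tau)$ \cite{GG}. A step at depth $\ell$ costs $\sOB(d\tau+d^2(1+\ell))$; see \cite{ESY} and \cite[Proposition 4.2]{ETT22}.
\end{enumerate}

The lower bounds on the bit complexity refer to this exact solver. On a square-free input of degree $d$, it forms $f(2X-1)$ at the root of the tree. At the node $J=(a2^{-\ell},(a+1)2^{-\ell})$ it forms the integer polynomial $f_J=2^{\ell d}f((X+a)/2^\ell)$.

\subsection{Complexity estimates}

\subsubsection{Instance-based estimate}

\begin{theo}\label{th:inst}
Let $f\in\mathbb Z[X]$ have degree at most $d$ and coefficients bounded by $H$. Suppose that $f(X)$ and $f(-X)$ are $(\Lambda,\kappa)$-regular, with $\Lambda\ge\max\{L,\kappa\}$ and $\kappa\ge0$. Then
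\[
T(f)=O(\Lambda^2W/L+\kappa\lambda),\qquad\dep(f)=O(\Lambda+\kappa\lambda).
\]
\end{theo}

\begin{proof}
Let $J\subset(0,1)$ be subdivided. By (D2), $\DD_J$ contains two distinct roots. As $|J|\le2\min\{x_J,1-x_J\}$, condition (R1) gives $x_J\in[\delta,1-\delta]$. The mean of $f'$ on the segment between the two roots is zero. Hence
\begin{equation}\label{eq:small}
\gamma(f,x_J)\le|J|\,\sup\nolimits_{\DD_J}\max\{|f'|,|f''|\}.
\end{equation}
If $|J|\le1/d$, the right side is $O(d^3H|J|)$. By (R2), the depth of $J$ is therefore $O(\Lambda+\kappa\ln(1/x_J))$ in all cases.

Apart from $N$ intervals $(1-2^{-j},1)$, every subdivided $J$ lies in some $K_j$. Charge it to a nonzero root $z\in\DD_J\subset\DD_{K_j}$. Since $|z|<3x_J$, the depth of $J$ is $O(\Lambda+\kappa\ln^+(1/|z|))$. A root lies in at most two discs $\DD_J$ of each depth. By Theorem~\ref{th:count}, only $O(\Lambda W/L)$ roots are charged. Landau's inequality for the reversed polynomial gives
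\[
\sum_{f(z)=0,\ z\ne0}\ln^+(1/|z|)\le\ln\|f\|_2=O(\lambda).
\]
Both bounds follow, since $T(f)$ is one plus twice the number of subdivided nodes.
\end{proof}

\subsubsection{Expected complexity estimates}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For part 1 we show, apart from one case handled separately, that
\begin{equation}\label{eq:mom}
\EE\,T(\f)^2=O(L^2W^2),\qquad\EE\dep(\f)^2=O(L^2\ln^2d).
\end{equation}
By (D4) and the Cauchy--Schwarz inequality, the expected cost is then $\sOB(LW(d\tau+d^2L))$. This implies the claim, since $W=O(L\ln d)$.

Suppose that $w\le d^{-3}$. Apply Theorem~\ref{th:one} to $\f(\pm X)$. Outside an event of probability $O(dw)$, both are $(\Lambda,0)$-regular for a random $\Lambda\ge L$ with $\PP(\Lambda>L+s)=O(e^{-s})$. So $\EE\Lambda^4=O(L^4)$, and Theorem~\ref{th:inst} gives \eqref{eq:mom} outside that event. By (D3), the event contributes $O(d^3w\lambda^2)$ to each moment. This is $O(L^2)$ by \eqref{eq:par}, because $v\ln^2(1/v)$ is bounded for $v=d^3w\le1$.

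From now on $w>d^{-3}$, so that $\lambda=\Theta(L)$.

Let $\f$ be smoothed and $\tau\le d^2$. By Theorems~\ref{th:reg} and~\ref{th:inst}, we have $T(\f)=O(LW)$ and $\dep(\f)=O(L\ln d)$ outside an event of probability $O(d^{-2})$. By (D3), that event contributes $O(\lambda^2)$ to each moment. This proves \eqref{eq:mom}.

If instead $\tau>d^2$, then $L=\Omega(d^2)$ and $W=\Theta(d)$. Now (D3) gives $T(\f)=O(LW)$ and a cost of $\sOB(d^4L^2)$, which is $\sOB(d^2L^3)$.

For part 2, if $\lambda\le d^c$, the same argument with Theorem~\ref{th:reg}(2) bounds $\EE\,T(\f)^2$ by a fixed power of $L$, up to a constant. If $\lambda>d^c$, then (D3) gives $T(\f)=O(\lambda^{1+1/c})$. We conclude by (D4) and $\dep(\f)\le T(\f)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:unif}]
The uniform polynomial is smoothed and has $u=0$. So Theorem~\ref{th:main} gives the bit complexity, and \eqref{eq:mom} gives $\EE\,T(\f)^2=O(\ln^6d)$. By the Cauchy--Schwarz inequality, events of probability $O(\ln^{-4}d)$ contribute $O(\ln d)$ to $\EE\,T(\f)$, and we may discard them. Let $d$ be large, and put
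\[
N=\lceil\lg d\rceil,\qquad s_0=\lceil15\lg\ln d\rceil,\qquad j_0=3s_0,\qquad n=4^{j_0}.
\]
It suffices to count the subdivided nodes inside the intervals $K_j$.

\emph{Case $j\ge j_0$.} For $s\le s_0$, Proposition~\ref{pr:two} and (D2) show that the expected number of subdivided $J\subset K_j$ of length $2^{-s}|K_j|$ is $O(2^{-s/3})$. These sum to $O(\ln d)$ over $s$ and $j$. A smaller interval is subdivided only if one with $s=s_0$ is. This has probability $O(N2^{-s_0/3})=O(\ln^{-4}d)$.

\emph{Case $j<j_0$.} These $K_j$ lie in $(0,1-n^{-1/2})$. With probability $1-O(1/n)$, the lowest nonzero coefficient of $\f$ has modulus at least $H/n$. Then all nonzero roots have modulus greater than $1/(n+1)$. So each subdivided $J\subset K_j$ has its midpoint in $I=[\frac1{3n+3},1-n^{-1/2}]$.

Let $\mathfrak g$ be the truncation of $\f$ to degree $n$. It is smoothed with $\sigma=H$ and $p=1/2$. Apply Lemma~\ref{le:bulk} to $\mathfrak g$, with $n$ in place of $d$ and $R=1$, on $O(n^3)$ discs that cover $I$ and include those centred at the $x_{K_j}$. With probability $1-O(n^{-3})$, both $\gamma(\mathfrak g,\cdot)$ on $I$ and the values $|\mathfrak g(x_{K_j})|$ are at least $He^{-O(\ln^2n)}$. The same then holds for $\f$, because $\f-\mathfrak g$ and its derivative are at most $Hn^{O(1)}e^{-\sqrt n}$ on $I$.

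For $|z|\le1-n^{-1/2}/4$, the values of $\f,\f',\f''$ are $O(Hn^{3/2})$. So \eqref{eq:jensen} gives $O(\ln^2n)$ roots in each $\DD_{K_j}$, and \eqref{eq:small} gives depth $O(\ln^2n)$. Charging nodes to roots as before, these $K_j$ contain $O(\ln^5n)=O(\ln d)$ subdivided nodes in total.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:unif}]
The solver reports at most one root per node, so Proposition~\ref{pr:real} gives $\EE\,T(\f)=\Omega(\ln d)$. Reading the input costs $\Omega(d\tau)$ on average.

Let $q\ge3$ be a prime factor of $2H+1$. The reduction of $\f$ modulo $q$ is uniform, so it is square-free of degree $d$ with probability $(1-1/q)^2\ge4/9$. In that case so is $\f$. The coefficient of $X^i$ in $\f(2X-1)$ is a multiple of $2^i$, and it vanishes with probability at most $1/3$. So with probability at least $1/9$ the solver forms this coefficient and it has at least $i$ bits. Summing over $i$ gives $\Omega(d^2)$.
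\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Here $K_j=(1-2^{-j},1-2^{-j-1})$. Let $k$ be a power of two, chosen below. For $j$ in an index set $\mathcal J$, cut $K_j$ into $k$ equal cells. In each cell $Q$, let $\zeta_Q$ be the point one third of the way along. We distinguish two ranges.
\begin{itemize}
\item If $L\le d/8$, put $n=\lfloor\lg(d/2L)\rfloor\ge2$ and
\[
\mathcal J=\{j:n/2\le j<n\},\qquad\Phi(z)=\prod_Q\frac{z-\zeta_Q}{1-\zeta_Qz},\qquad\psi(z)=(1-z)^{-1/4}.
\]
\item If $L>d/8$, put $\mathcal J=\{1\}$, $\Phi(z)=\prod_Q(z-\zeta_Q)/2$ and $\psi=1$.
\end{itemize}
In both ranges $|\Phi|\le1$ on the unit disc. We claim that there is an absolute constant $C_0\ge1$ with
\begin{equation}\label{eq:blaschke}
|\Phi(x)|\ge e^{-C_0k}|x-\zeta_Q|/|Q|\qquad\text{for }x\in\overline Q.
\end{equation}

Let $Q\subset K_j$. In the first range, the factor of a zero $\zeta$ has modulus at least $|x-\zeta|/((1-x)+(1-\zeta))$. For $\zeta\in K_i$ with $|i-j|\ge2$, this is at least $\exp(-3\cdot2^{1-|i-j|})$. So these factors have product at least $e^{-6k}$. For $|i-j|\le1$, the denominator is at most $6k|Q|$. There are at most $2k$ such zeros on each side of $Q$, and the $r$-th is at distance at least $r|Q|/6$. Their factors have product at least
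\[
\big((2k)!/(36k)^{2k}\big)^2\ge(18e)^{-4k}.
\]
The factor of $\zeta_Q$ is at least $|x-\zeta_Q|/(6k|Q|)$. In the second range, each factor is at least $7/32$ times the corresponding factor of the first kind. This proves \eqref{eq:blaschke}.

\emph{The polynomial.} Let $k$ be the largest power of two not exceeding $\min\{L,d\}/(100C_0)$. Then there are $\Omega(W)$ cells. Put $\varepsilon=e^{-L/10}$ and
\[
G=\tfrac14\psi(\Phi^2-\varepsilon)=\sum\nolimits_iG_iz^i .
\]
The mean of $|\psi|$ on the unit circle is less than $2$, so $|G_i|\le1$. For $i\le d$, let $\cc_i$ be uniform on a set of consecutive integers in $[-H,H]$ whose convex hull contains $HG_i$. Take $\lceil e^{-u}(2H+1)\rceil$ integers if $i\in\{0,1,d-1,d\}$, and two otherwise. This $\f$ is smoothed, and its bitsize, uniformity and weight are as required.

On the closed cells we have $|\f/H-G|\le14e^{-u}$. Indeed, the four special coefficients contribute at most $12e^{-u}$ and the others at most $d/H\le e^{-u}$. The tail of $G$ contributes at most $2^ne^{-d2^{-n}}\le e^{-u}$ in the first range, and nothing in the second.

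On the cells, $e^u\psi\ge e^{L/8}(4L)^{-1/8}$ in the first range and $e^u\psi\ge e^L/(8L)$ in the second. So $\psi\varepsilon/4>14e^{-u}$ for large $d$. Consequently $\f(\zeta_Q)<0$, while $\f(x)>0$ at each point of a closed cell where $\Phi(x)^2\ge2\varepsilon$.

\emph{The tree.} Let $J\subset Q$ be the dyadic interval of length $2^{-i}|Q|$ containing $\zeta_Q$, where $0\le i\le L/100$. Both endpoints are at distance at least $|J|/3$ from $\zeta_Q$. By \eqref{eq:blaschke}, $|\Phi|\ge e^{-L/50}/3\ge\sqrt{2\varepsilon}$ at both. So $J$ contains two real roots and is subdivided, by (D1). This gives $\Omega(LW)$ nodes, the same ones for every outcome.

\emph{The cost.} Among these nodes, $\Omega(LW)$ have the form $J=(a2^{-\ell},(a+1)2^{-\ell})$ with $\ell\ge L/200$, and all have $a\ge2^{\ell-1}$. The coefficient of $X^i$ in $\f_J$ is $\binom dia^{d-i}\cc_d$ plus terms independent of $\cc_d$. So its modulus is at least $a^{d-i}/(8w)$ with probability at least $1/2$. For $i\le d/2$, such a number has $\Omega(\tau+dL)$ bits, because $\lg(1/w)\ge\tau-2u$. Finally, $\f$ is square-free of degree $d$ with probability at least $1-dw$, since it suffices that $\cc_d\ne0$ and that $\cc_0$ avoids $d-1$ values. Summing over $i\le d/2$ and over $J$ gives the expected cost $\Omega(LW(d\tau+d^2L))$.
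\end{proof}

\end{document}
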